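\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\pr}{pr}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\htn}{\hat\tau_{\textsc{n}}}
\newcommand{\htc}{\hat\tau_{\mathrm{cmb}}}
\newcommand{\cs}{c^\star}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\allowdisplaybreaks

\title{\bf\Large How much does adjustment cost? Optimal estimation of the average treatment effect in randomized experiments with many missingness patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

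\begin{document}
\maketitle

\begin{abstract}
Zhao and Ding showed that a separate regression within each missingness pattern is the most efficient of several ways to adjust a randomized experiment for incomplete covariates. Their theory needs a fixed number of covariates and large patterns. We remove both requirements and determine the cost of doing so. Consider any covariates and any missingness that is unaffected by the treatment, giving $d$ regressors for $N$ units. We construct an exactly unbiased estimator whose finite-sample variance is at most the oracle regression variance plus an explicit weighted sum of squared outcomes. We call the weights the price of adjustment. Up to a relative error that vanishes with the group sizes, no estimator has a lower price at every unit, and the smallest average price that can be guaranteed is
\[
\cs(\alpha)=\alpha\left(\frac{\sqrt2+\sqrt\alpha}{1+\sqrt{2\alpha}}\right)^2,\qquad \alpha=d/N,
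\]
over the whole range $0\le\alpha<1$. In particular, the oracle variance is uniformly attainable if and only if $d=o(N)$. We also combine the strategies into one estimator that is asymptotically normal, has a conservative standard error, and is asymptotically at least as efficient as the difference in means for every $d$. None of the results restricts the moments of the covariates, their leverages, or the sizes of the patterns.
\end{abstract}

\section{Introduction}

Regression adjustment can sharpen the analysis of a completely randomized experiment without a model for the outcomes (Lin, 2013). Zhao and Ding (2021) extended this guarantee to covariates with missing values. They compared four consistent strategies: using only the complete covariates, imputing the missing values, adding missingness indicators, and fitting one regression per missingness pattern. Their main results, Propositions 6 and 7, establish the asymptotic normality of the last strategy and the ordering
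\begin{equation}\label{eq:order}
v^{\mathrm{mp}}\le v^{\mathrm{mim}}\le v^{\mathrm{imp}}\le v^{\mathrm{ccov}}\le v_{\textsc n}
\end{equation}
of the asymptotic variances, where $v_{\textsc n}$ belongs to the difference in means.

This theory fixes the number $J$ of covariates and needs each pattern to hold a nonvanishing share of the sample. With up to $2^J$ patterns, some are usually rare, and the regressions within them are unstable or undefined. Zhao and Ding had to omit the missingness-pattern method from their own application for this reason. Two questions remain. How close can an estimator come to $v^{\mathrm{mp}}$ when the patterns are many and small? And what replaces \eqref{eq:order} when the number $d$ of regressors is comparable to the sample size $N$?

We answer both under the design-based framework. First, we give an exactly unbiased estimator, defined for every configuration of covariates and missingness, whose variance obeys a finite-sample bound with leading constant one on the oracle variance. The excess charges each unit between one and two times its leverage, and on average at most $\cs(d/N)$, up to a small relative error. Second, we prove a matching lower bound that covers biased and nonlinear estimators. Third, we combine the strategies and obtain Wald-type inference for all $d$ under a moment condition on the outcomes alone. The combination is asymptotically no less efficient than the difference in means, or than the oracle of any strategy with $o(N)$ regressors.

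Later work on missing covariates has treated other imputations (Song et al., 2023), missing outcomes (Zhao, Ding, and Li, 2024), and covariate-adaptive designs (Fu et al., 2025). Closer to our question is the literature on many fully observed covariates, which applies to the pattern-specific regressors. Lei and Ding (2021), Chiang et al.\ (2023), and Song (2025) allowed $d$ to grow as increasing powers of $N$ below one. Wu and Gagnon-Bartsch (2018), Chang et al.\ (2024), and Lu, Shi, Liu, and Ding (2025) removed the bias exactly. Abadie et al.\ (2025) gave exact variances for leave-one-out ridge adjustment; their leverage-free bound has a factor of four on a ridge residual term.

The closest result is due to Lu, Yang, and Wang (2025); see also Zhao, Wang, Liu, and Zhang (2024). Their debiased estimator attains the oracle variance when $d=o(N)$ and is asymptotically normal when $d/N\to\alpha>0$, under a Lindeberg condition on the regression residuals. The sufficiency of $d=o(N)$ for such populations is therefore not new. In the proportional regime, however, their estimator can be worse than the difference in means. With equal leverages its price is at least $2\alpha+\alpha^2$, which is $1.25$ at $\alpha=1/2$, against the optimal $\cs(1/2)=0.5625$. We know of no earlier result that identifies the optimal price. Kelley and Wager (2026) studied higher-order asymptotics of regression estimators under a superpopulation, and Cytrynbaum (2026) and Sudijono et al.\ (2026) studied minimax problems in which the design is also chosen.

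Several of our tools are borrowed. That a leave-one-out predictor can compete with least squares at a cost of twice the leverage is an idea of Forster and Warmuth (2002). Our Lemma \ref{lem:root} replaces their predictor by a matrix square root, which is symmetric and gives the exact curve $\cs$. We also use the double centering of Sz\'ekely and Rizzo (2014) and harmonic polynomials as in Filmus and Mossel (2019). The central limit theorem follows Lu, Yang, and Wang (2025) in pairing the coupling of H\'ajek (1960) with an invariance principle. The combination step is in the spirit of the no-harm calibration of Cohen and Fogarty (2024).

Section \ref{sec:setup} introduces the setting and defines the price. Section \ref{sec:est} constructs the estimators, Section \ref{sec:theory} states their properties, and Section \ref{sec:disc} discusses what remains open. The Supplementary Material contains all proofs.

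We use the following notation. Let $1_N$ be the vector of ones, $\iota_i$ the $i$th coordinate vector, and $P=I-N^{-1}1_N1_N^\T$. A bar denotes an average over the $N$ units. Write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\circ$ for the entrywise product, and $\preceq$ for the positive semidefinite order. For a matrix $S$, let $S^+$ be its pseudoinverse and $\off(S)$ the matrix with its diagonal set to zero. Let $(a)_k=a(a-1)\cdots(a-k+1)$. The letter $C$ denotes an absolute constant that may change between appearances.

\section{Basic setup}\label{sec:setup}

\subsection{The experiment and the missing covariates}

Unit $i=1,\ldots,N$ has fixed potential outcomes $Y_i(0)$ and $Y_i(1)$, and the target is $\tau=\bar Y(1)-\bar Y(0)$. The assignment vector $Z\in\{0,1\}^N$ is uniform among vectors with $N_1$ ones and $N_0$ zeros. Put $e_z=N_z/N$ and $n=\min(N_0,N_1)$, and assume $n\ge3$. We observe $Y_i=Y_i(Z_i)$. Let $\hat Y(z)$ be the mean outcome in group $z$, and let $\htn=\hat Y(1)-\hat Y(0)$.

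Each unit also has covariates $x_i\in\mathbb R^J$ and a vector $M_i\in\{0,1\}^J$ that marks the missing entries. We keep the main assumption of Zhao and Ding (2021) throughout.

\begin{condition}\label{cond:M}
The treatment does not affect $M_1,\ldots,M_N$.
\end{condition}

Under Condition \ref{cond:M}, any regressors built from the observed covariates and the $M_i$'s are fixed. We identify a strategy with the orthogonal projection $H$ onto the span of its centered regressors, so that $H1_N=0$. Let $d$ be the rank of $H$ and $h_i=H_{ii}$ the leverage of unit $i$, so that $\sum_ih_i=d$.

The difference in means has $H=0$. The complete-covariate and imputation strategies have $d\le J$, and the missingness-indicator method has $d\le2J$. The missingness-pattern method uses $1(M_i=m)$ and $1(M_i=m)x_{ij}$ for all patterns $m$ and all $j$ with $m_j=0$. If pattern $m$ has $N_{(m)}$ units and $J_{(m)}$ observed covariates, then
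\begin{equation}\label{eq:dmp}
d+1\le\sum_m\min\{N_{(m)},J_{(m)}+1\}.
\end{equation}

\begin{example}\label{ex:duflo}
Zhao and Ding (2021) analyzed an experiment of Duflo et al.\ (2011) with $N=877$ and $J=27$. Its nine patterns have sizes $716,59,1,2,19,1,1,71,7$, so several within-pattern regressions are undefined. The projection $H$ still exists, and \eqref{eq:dmp} gives $d+1\le28+27+1+2+19+1+1+22+7=108$.
\end{example}

\subsection{The oracle variance and the price of adjustment}

Let $y_z\in\mathbb R^N$ have entries $y_{zi}=Y_i(z)-\bar Y(z)$, and define
\[
\mu=e_0y_1+e_1y_0,\qquad t=\frac{e_0}{e_1}y_1-\frac{e_1}{e_0}y_0,\qquad \delta=y_1-y_0 .
\]
Lin's estimator with the population regression coefficients has variance $v(H)/N$, where
\[
v(H)=\frac{\mu^\T(I-H)\mu}{(N-1)e_0e_1}.
\]
We call $v(H)$ the oracle variance. The quantities in \eqref{eq:order} are its limits under the five strategies.

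The oracle can be unrealistically good. For instance, it fits exactly a unit that is alone in its pattern. We measure the shortfall of a feasible estimator on the scale
\begin{equation}\label{eq:W}
W_i=\frac{e_0}{e_1^2}y_{1i}^2+\frac{e_1}{e_0^2}y_{0i}^2=\frac{\mu_i^2}{e_0e_1}+t_i^2 .
\end{equation}
Call $c\in\mathbb R^N$ an \emph{attainable price} for $H$ if some estimator $\tilde\tau$ satisfies
\begin{equation}\label{eq:price}
NE(\tilde\tau-\tau)^2\le v(H)+\frac1{N-1}\sum_{i=1}^Nc_iW_i\qquad\text{for all potential outcomes.}
\end{equation}
Here $\tilde\tau$ may be any function of the assignments, the observed outcomes, and the observed covariates. With equal groups and a constant effect, $\sum_iW_i/(N-1)=v(0)$. A common price $c_i=c$ then means an excess of at most $c$ times the variance of the difference in means.

\section{Square-root adjustment}\label{sec:est}

\subsection{The prediction matrix}

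Suppose we predict $\mu$ by $G\mu$. To avoid bias, $G$ should have zero diagonal, and the variance is then driven by $\|(I-G)\mu\|^2$. We would like this to equal the oracle's $\mu^\T(I-H)\mu$ plus a small diagonal form. The next lemma shows that this can be arranged exactly.

\begin{lemma}\label{lem:root}
There is a unique matrix $D=\diag(D_1,\ldots,D_N)\succeq0$ such that
\[
B=(I-H+D)^{1/2}
\]
has unit diagonal. It satisfies $h_i\le D_i\le2h_i$ for all $i$, and $\bar D\le\cs(d/N)$. If all leverages are equal, then $D_i=\cs(d/N)$ for all $i$.
\end{lemma}

The function $\cs$ is increasing and concave, with $\alpha\le\cs(\alpha)\le2\alpha$ on $[0,1]$. One can compute $D$ by minimizing the convex function $\frac23\tr(I-H+D)^{3/2}-\tr D$ over $D_i\ge0$. No outcome enters this computation.

\subsection{The estimator for a single strategy}

Let $\mathcal A$ be the set of symmetric $N\times N$ matrices with zero diagonal and zero row sums. Put $G=I-B$ and $r=G1_N$, and define
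\begin{equation}\label{eq:A}
A_H=P(G+\Delta)P,\qquad \Delta=\diag(\Delta_i),\qquad \Delta_i=\frac{2r_i-N\bar r/(N-1)}{N-2}.
\end{equation}
Then $\bar\Delta=\bar r/(N-1)$, and the $i$th diagonal entry of $A_H$ is $\Delta_i-2(r_i+\Delta_i)/N+(\bar r+\bar\Delta)/N=0$. Hence $A_H\in\mathcal A$.

Estimate $y_z$ by the vector $\hat y_z$ with entries
\[
\hat y_{zi}=N_z\kappa_z\,1(Z_i=z)\{Y_i-\hat Y(z)\},\qquad
\kappa_z=\frac{(N-2)(N-3)}{(N-1)(N_z-1)(N_z-2)} .
\]
The factor $N_z\kappa_z$ is a finite-sample version of $1/e_z$. Define $\hat\mu$, $\hat t$, and $\hat\delta$ from $(\hat y_0,\hat y_1)$ as $\mu$, $t$, and $\delta$ are defined from $(y_0,y_1)$. For $A\in\mathcal A$, let
\begin{equation}\label{eq:est}
\hat\tau(A)=\htn-\frac1{Ne_0e_1}\sum_{i=1}^N(Z_i-e_1)(A\hat\mu)_i .
\end{equation}
Our estimator for strategy $H$ is $\hat\tau_H=\hat\tau(A_H)$. It is linear in the outcomes and has no tuning parameter. It exists even if some patterns have no treated or no control units.

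\subsection{Combining the strategies}

Let $H^{(0)}=0,H^{(1)},\ldots,H^{(K)}$ be a fixed number of strategies, such as the five in \eqref{eq:order}. Denote their associated quantities by $d^{(k)}$, $h_i^{(k)}$, $D_i^{(k)}$, and $A^{(k)}$. For $A\in\mathcal A$, define the variance estimator
\begin{equation}\label{eq:Vhat}
\hat V(A)=\frac1N\left\{\|\hat\delta\|^2-\max_{0\le k\le K}\hat\delta^\T\off(H^{(k)})\hat\delta
+\frac{\|A\hat\mu\|^2-2\hat\mu^\T A\hat\mu}{e_0e_1}+\hat t^{\,\T}(A\circ A)\hat t\right\}.
\end{equation}
Let $\hat A$ minimize $\hat V$ over the convex hull of $A^{(0)},\ldots,A^{(K)}$. Let $\psi(x)=\max\{-L,\min(x,L)\}$ with $L=\sqrt N/\log N$, and set
\[
\htc=\htn-\frac1{Ne_0e_1}\sum_{i=1}^N(Z_i-e_1)\,\psi\{(\hat A\hat\mu)_i\},\qquad
\widehat{\mathrm{se}}^2=\frac{\max\{\hat V(\hat A),0\}}N .
\]
The clipping prevents a few extreme predictions from dominating the error. Any fixed positive multiple of $L$ works equally well in the theory.

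\section{Design-based theory}\label{sec:theory}

\subsection{Finite-sample variance}

\begin{proposition}\label{prop:upper}
Assume complete randomization and Condition \ref{cond:M}. For every $H$ and all potential outcomes, $E\hat\tau_H=\tau$ and
\[
N\var(\hat\tau_H)\le v(H)+\frac1{N-1}\sum_{i=1}^N\left\{D_i+\frac C{\sqrt n}\Big(h_i+\frac dN\Big)\right\}W_i .
\]
\end{proposition}

Proposition \ref{prop:upper} has no regularity conditions. If the outcomes are bounded and $e_1$ is bounded away from $0$ and $1$, it gives $N\var(\hat\tau_H)\le v(H)+O(d/N)$ whatever the leverages are. Rare patterns are charged only through their contribution to $d$.

\setcounter{example}{0}
\begin{example}[continued]
The estimator $\hat\tau_H$ for the missingness-pattern method is well defined and unbiased in this experiment, and $\bar D\le\cs(107/877)<0.171$.
\end{example}

\subsection{Optimality}

\begin{proposition}\label{prop:lower}
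Assume complete randomization and Condition \ref{cond:M}. For every $H$ there are weights $\omega_i>0$, depending only on $H$, such that every attainable price $c$ satisfies
\[
\sum_{i=1}^N\omega_ic_i\ge\sum_{i=1}^N\omega_iD_i\qquad\text{and}\qquad\bar c\ge\frac d{N-1}.
\]
The weights are equal if the leverages are equal.
\end{proposition}

Thus, for each configuration of covariates and missingness, a price below $D_i$ at one unit must be paid for by a price above $D_j$ at another. Combining the two propositions with Lemma \ref{lem:root} identifies the optimal average price.

\begin{corollary}\label{cor:price}
Let $\pi(H)$ be the infimum of $\bar c$ over the attainable prices. For every $H$,
\[
\frac d{N-1}\le\pi(H)\le(1+Cn^{-1/2})\,\cs(d/N).
\]
If the leverages are equal, then also $\pi(H)\ge\cs(d/N)$.
\end{corollary}

Equal leverages occur for every even $d<N$, for example with the regressors $\cos(2\pi ij/N)$ and $\sin(2\pi ij/N)$ for $j\le d/2$. They also occur when patterns of equal size each carry the same number of such regressors. So the curve $\cs$ cannot be lowered anywhere on $(0,1)$, for any treatment proportion.

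Table \ref{tb:price} compares $\cs$ with the debiased estimator of Lu, Yang, and Wang (2025). When $h_i=\alpha$ for all $i$, $H\mu=0$, and $t=0$, the asymptotic variance in their Theorem 2 equals $(1+\alpha)^2v(H)$, and $v(H)=\sum_iW_i/(N-1)$. Their average price is therefore at least $2\alpha+\alpha^2$.

\begin{table}[ht]
\centering
\caption{Asymptotic average price under equal leverages}\label{tb:price}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\alpha=d/N$&0.05&0.10&0.25&0.50&0.75\\\hline
debiased estimator, at least&0.103&0.210&0.563&1.250&2.063\\\hline
$\hat\tau_H$, optimal&0.077&0.143&0.314&0.563&0.788\\\hline
\end{tabular}
\end{table}

The price also says when to adjust. With equal groups, equal leverages, and a constant effect, put $R^2=\|H\mu\|^2/\|\mu\|^2$. Proposition \ref{prop:upper} gives $\var(\hat\tau_H)/\var(\htn)\le1-R^2+\cs(d/N)+o(1)$. Adjustment pays in large samples once $R^2$ exceeds $\cs(d/N)$.

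\subsection{Large-sample inference}

The remaining results use only the part of the regularity conditions of Zhao and Ding (2021) that concerns the group sizes and the fourth moments of the outcomes. The covariates, their number, and the missingness may change arbitrarily with $N$.

\begin{condition}\label{cond:asym}
As $N\to\infty$, (i) $e_1$ converges to a limit in $(0,1)$, and (ii) $N^{-1}\sum_iY_i^4(z)\le u_0$ for $z=0,1$, where $0<u_0<\infty$ is fixed.
\end{condition}

\begin{corollary}\label{cor:iff}
Assume complete randomization and Conditions \ref{cond:M} and \ref{cond:asym}(i). Let $\mathcal Y_N$ be the set of potential outcomes that satisfy Condition \ref{cond:asym}(ii). For any sequence of strategies,
\[
\inf_{\tilde\tau}\sup_{\mathcal Y_N}\{NE(\tilde\tau-\tau)^2-v(H)\}\to0\quad\text{if and only if}\quad d/N\to0 .
\]
\end{corollary}

When $d/N$ does not vanish, the largest model need not be the best, and the combined estimator takes over the role of the ordering \eqref{eq:order}.

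\begin{proposition}\label{prop:clt}
Assume complete randomization and Conditions \ref{cond:M} and \ref{cond:asym}. There are bounded deterministic sequences $\tilde V$ and $V_*$, with $0\le\tilde V\le V_*$ for large $N$, such that the following hold.
\begin{enumerate}
\item[(i)] $V_*\le\min_{0\le k\le K}\big\{v(H^{(k)})+N^{-1}\sum_iD_i^{(k)}W_i\big\}+o(1)$.
\item[(ii)] $\sqrt N(\htc-\tau)\rightsquigarrow\mathcal N(0,\sigma^2)$ along every subsequence on which $\tilde V\to\sigma^2$.
\item[(iii)] $N\widehat{\mathrm{se}}^2=V_*+\Gamma+o_P(1)$, where
\[
\Gamma=N^{-1}\min_{0\le k\le K}\Big\{\delta^\T(I-H^{(k)})\delta+\sum_ih_i^{(k)}\delta_i^2\Big\}\ge0 .
\]
\end{enumerate}
Consequently, if $\liminf V_*>0$, the Wald interval based on $(\htc,\widehat{\mathrm{se}})$ has at least its nominal coverage asymptotically.
\end{proposition}

Taking $k=0$ shows that $\htc$ is asymptotically at least as efficient as the difference in means, however large $d^{(1)},\ldots,d^{(K)}$ are. For any $k$ with $d^{(k)}=o(N)$, the Cauchy--Schwarz inequality makes the two leverage terms in (i) and (iii) vanish. The asymptotic variance is then at most $v(H^{(k)})$, and $N\widehat{\mathrm{se}}^2$ is at most $v(H^{(k)})+N^{-1}\delta^\T(I-H^{(k)})\delta+o_P(1)$. In particular, the variance and interval length that Zhao and Ding (2021) obtained for fixed $J$ and large patterns are matched whenever the right side of \eqref{eq:dmp} is $o(N)$.

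\section{Discussion}\label{sec:disc}

We determined how far the best estimator must fall short of the oracle regression for any number of covariates and missingness patterns, and gave an unbiased estimator that attains this limit up to a vanishing relative error. The construction uses the regressors only through $H$, so it applies equally to fully observed covariates.

The results have limits. The constant $\cs$ is optimal for the criterion \eqref{eq:price}, which ranges over all outcomes and uses the scale \eqref{eq:W}. Known bounds on the outcomes, or a different weighting of the two groups, may lead to other constants. For unequal leverages, we show that $D$ cannot be improved at every unit, but not that it minimizes the unweighted average price. The combined estimator is not exactly unbiased, and its guarantee is asymptotic. Finally, Condition \ref{cond:M} is used throughout, and we do not treat missingness that responds to the treatment.

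\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Abadie, A., Ghadiri, M., Jadbabaie, A., and JafariNodeh, M. (2025). Unbiased regression-adjusted estimation of average treatment effects in randomized controlled trials. arXiv:2511.03236.
\item Chang, H., Middleton, J. A., and Aronow, P. M. (2024). Exact bias correction for linear adjustment of randomized controlled trials. \emph{Econometrica}, 92.
\item Chiang, H. D., Matsushita, Y., and Otsu, T. (2023). Regression adjustment in completely randomized experiments with many covariates. arXiv:2302.00469.
\item Cohen, P. L. and Fogarty, C. B. (2024). No-harm calibration for generalized Oaxaca--Blinder estimators. \emph{Biometrika}, 111.
\item Cytrynbaum, M. (2026). The limits of experimental design: covariate balance beyond low dimension. arXiv:2608.18057.
\item Duflo, E., Kremer, M., and Robinson, J. (2011). Nudging farmers to use fertilizer: theory and experimental evidence from Kenya. \emph{American Economic Review}, 101.
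\item Filmus, Y. and Mossel, E. (2019). Harmonicity and invariance on slices of the Boolean cube. \emph{Probability Theory and Related Fields}, 175.
\item Forster, J. and Warmuth, M. K. (2002). Relative expected instantaneous loss bounds. \emph{Journal of Computer and System Sciences}, 64.
\item Fu, W., Ma, Y., and Liu, H. (2025). Regression adjustment in covariate-adaptive randomized experiments with missing covariates. arXiv:2508.10061.
\item H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publications of the Mathematical Institute of the Hungarian Academy of Sciences}, 5.
\item Kelley, A. and Wager, S. (2026). Higher order asymptotics of regression adjustment estimators for causal inference. arXiv:2610.32023.
\item Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a diverging number of covariates. \emph{Biometrika}, 108.
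\item Lin, W. (2013). Agnostic notes on regression adjustments to experimental data: reexamining Freedman's critique. \emph{Annals of Applied Statistics}, 7.
\item Lu, X., Shi, L., Liu, H., and Ding, P. (2025). Conditional cross-fitting for unbiased machine-learning-assisted covariate adjustment in randomized experiments. arXiv:2508.15664.
\item Lu, X., Yang, F., and Wang, Y. (2025). Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. arXiv:2309.02073.
\item Mossel, E., O'Donnell, R., and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Annals of Mathematics}, 171.
\item Song, D. (2025). Neumann-series corrections for regression adjustment in randomized experiments. arXiv:2511.08539.
\item Song, Y., Hughes, J. P., and Ye, T. (2023). Adjusting for incomplete baseline covariates in randomized controlled trials: a cross-world imputation framework. arXiv:2302.01269.
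\item Sudijono, T., Dobriban, E., and Tchetgen Tchetgen, E. (2026). Sharp minimax theory for randomized experiments. arXiv:2608.13822.
\item Sz\'ekely, G. J. and Rizzo, M. L. (2014). Partial distance correlation with methods for dissimilarities. \emph{Annals of Statistics}, 42.
\item Wu, E. and Gagnon-Bartsch, J. A. (2018). The LOOP estimator: adjusting for covariates in randomized experiments. \emph{Evaluation Review}, 42.
\item Zhao, A. and Ding, P. (2021). To adjust or not to adjust? Estimating the average treatment effect in randomized experiments with missing covariates. arXiv:2108.00152.
\item Zhao, A., Ding, P., and Li, F. (2024). Covariate adjustment in randomized experiments with missing outcomes and covariates. arXiv:2311.10877.
\item Zhao, S., Wang, X., Liu, L., and Zhang, X. (2024). Covariate adjustment in randomized experiments motivated by higher-order influence functions. arXiv:2411.08491.
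\end{list}}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}\bf\Large Supplementary Material\end{center}

Section \ref{s:root} proves Lemma \ref{lem:root} and bounds the effect of centering. Section \ref{s:lemmas} gives an exact orthogonal decomposition of the estimator. Sections \ref{s:upper}--\ref{s:clt} prove the upper bound, the lower bounds, and the large-sample results. Throughout, $g_i=h_i+d/N\le2$.

\section{The prediction matrix}\label{s:root}

\begin{proof}[Proof of Lemma \ref{lem:root}]
We proceed in three steps.

\emph{Step (i): existence and uniqueness.} The function $\Phi(D)=\frac23\tr(I-H+D)^{3/2}-\tr D$ is strictly convex and continuously differentiable on $\{D_i\ge0\}$, with $\partial\Phi/\partial D_i=B_{ii}-1$. It is coercive because $\tr(I-H+D)^{3/2}\ge\sum_i(1-h_i+D_i)^{3/2}$. At its minimizer, $B_{ii}\ge1$ for all $i$, with equality if $D_i>0$. If $D_i=0$, then $B_{ii}^2\le(B^2)_{ii}=1-h_i\le1$, so again $B_{ii}=1$. Conversely, any $D$ with the stated property is a stationary point of $\Phi$, and hence is the minimizer.

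\emph{Step (ii): bounds on $D_i$.} The matrix $G=I-B$ has zero diagonal, satisfies $G\preceq I$, and solves
\begin{equation}\label{eq:G}
2G-G^2=H-D .
\end{equation}
Put $s_i=\|G\iota_i\|^2$. The diagonal of \eqref{eq:G} gives $D_i=h_i+s_i$. Multiply \eqref{eq:G} by $G$ and take the $i$th diagonal entry. Since $(GD)_{ii}=0$ and $(G^3)_{ii}=(G\iota_i)^\T G(G\iota_i)\le s_i$,
\[
s_i\le2s_i-(G^3)_{ii}=(GH)_{ii}\le\sqrt{s_ih_i}.
\]
Therefore
\begin{equation}\label{eq:s}
s_i\le h_i,\qquad h_i\le D_i\le2h_i,\qquad 2s_i\le D_i .
\end{equation}

\emph{Step (iii): the average.} Define $a(c)=(\sqrt{1+c}+\sqrt c)(\sqrt{1+c}-1)$ for $c\ge0$. With $u=\sqrt{1+c}+\sqrt c$, we have $a(c)=(u-1)^2/2$ and $c=(u-u^{-1})^2/4$. Substituting $u=1+\sqrt{2a}$ shows that $\cs$ is the inverse of $a$ on $[0,\infty)$. Its derivative is $(1+u^{-1}+u^{-2}+u^{-3})/2$, which is positive and decreases from $2$. So $\cs$ is increasing and concave. As $\cs(0)=0$ and $\cs(1)=1$, we get $\alpha\le\cs(\alpha)\le2\alpha$ on $[0,1]$.

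Let $B_-=D^{1/2}$ and $B_+=(I+D)^{1/2}$. The square root is operator monotone, so $B_-\preceq B\preceq B_+$. A product of two positive semidefinite matrices has nonnegative trace. Hence
\begin{align*}
0\le\tr\{(B-B_-)(B_+-B)\}&=\tr(B_+^2-B^2)-\tr\{(B_++B_-)(B_+-B)\}\\
&=d-\sum_ia(D_i),
\end{align*}
where the last step uses that $B_\pm$ are diagonal and $B_{ii}=1$. Jensen's inequality gives $\bar D=N^{-1}\sum_i\cs\{a(D_i)\}\le\cs(d/N)$.

If $h_i=\alpha$ for all $i$, take $D=cI$ with $c=\cs(\alpha)$. Then $B=\sqrt{1+c}\,(I-H)+\sqrt c\,H$ has diagonal entries $\sqrt{1+c}-\alpha/u=1$, because $\alpha=a(c)$. Uniqueness completes the proof.
\end{proof}

\begin{lemma}\label{lem:center}
The matrix $A=A_H$ satisfies $\|A\|\le C$ and $\|A\|_F^2\le Cd$. Moreover, for all $i$ and all $y\perp1_N$,
\begin{align}
2\|A\iota_i\|^2&\le D_i+CN^{-1/2}g_i,\label{eq:row}\\
\|(I-A)y\|^2&\le y^\T(I-H)y+\sum_i(D_i+CN^{-1/2}g_i)y_i^2 .\label{eq:lin}
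\end{align}
\end{lemma}

\begin{proof}
If $d=0$, then $A=0$ and the claims are trivial. Let $d\ge1$. Applying \eqref{eq:G} to $1_N$ gives $(2I-G)r=-D1_N$. Since $2I-G\succeq I$, we get $\|r\|^2\le\sum_iD_i^2\le4d$. The $i$th coordinate of the same equation reads $2r_i=(Gr)_i-D_i$, so $|r_i|\le2\sqrt{h_id}$ by \eqref{eq:s}. Also $|\bar r|\le2\sqrt{d/N}$. It follows that
\[
|\Delta_i|\le C\sqrt{dg_i}/N,\qquad\|\Delta\|\le C\sqrt d/N .
\]
Because $0\preceq B\preceq\sqrt3\,I$, we have $\|G\|\le1$ and hence $\|A\|\le C$. Next,
\[
\|A\iota_i\|\le\|G\iota_i\|+\|r\|/N+\|\Delta\|\le\sqrt{s_i}+C\sqrt d/N .
\]
Squaring, and using \eqref{eq:s} and $2\sqrt{h_id}/N\le N^{-1/2}g_i$, proves \eqref{eq:row}. Summing over $i$ gives $\|A\|_F^2\le Cd$.

For $y\perp1_N$ we have $(I-A)y=P(B-\Delta)y$. Put $\eta=\sum_ig_iy_i^2$. Then $\|By\|^2\le3\|y\|^2\le3N\eta/d$ and $\|\Delta y\|^2\le Cd\eta/N^2$. Hence
\[
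\|(I-A)y\|^2\le(\|By\|+\|\Delta y\|)^2\le\|By\|^2+CN^{-1/2}\eta .
\]
This is \eqref{eq:lin}, since $B^2=I-H+D$.
\end{proof}

\section{Lemmas on complete randomization}\label{s:lemmas}

For an array $a=(a_{\cI})$ indexed by the $k$-subsets of $\{1,\ldots,N\}$, put $F_a(z)=\sum_{\cI}a_{\cI}z_{\cI}$, where $z_{\cI}=\prod_{i\in\cI}z_i$. Call $a$ \emph{harmonic of degree $k$} if $\sum_{\cI\supset\cK}a_{\cI}=0$ for every $(k-1)$-subset $\cK$. The same then holds for all smaller $\cK$. Constants are harmonic of degree zero, and vectors orthogonal to $1_N$ are harmonic of degree one. Norms and inner products of arrays are Euclidean.

Draw a uniformly random ordering of the units, and let $Z^{(\ell)}$ indicate the first $\ell$ of them. We may take $Z=Z^{(N_1)}$. The next lemma is essentially known (Filmus and Mossel, 2019); we include its short proof.

\begin{lemma}\label{lem:harm}
Let $a$ and $b$ be harmonic of degrees $k,k'\le3$. Then $F_a(z+s1_N)=F_a(z)$ for all real $s$, and so $F_a(1_N-z)=(-1)^kF_a(z)$. For $\ell\le\ell'$,
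\[
E\{F_a(Z^{(\ell)})F_b(Z^{(\ell')})\}=
\begin{cases}\dfrac{(\ell)_k(N-\ell')_k}{(N)_{2k}}\langle a,b\rangle&\text{if }k=k',\\[2mm]0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Harmonicity says that $\sum_i\partial F_a/\partial z_i=0$, which gives the first claim.

For the second, suppose $k\le k'$; the case $k>k'$ is symmetric. The expectation of $Z^{(\ell)}_{\cI}Z^{(\ell')}_{\cJ}$ is a function $\varphi$ of $|\cI\cap\cJ|$. Write $\varphi(x)=\sum_{j=0}^k\beta_j\binom xj$. For fixed $\cI$,
\[
\sum_{\cJ}b_{\cJ}\binom{|\cI\cap\cJ|}j=\sum_{\cK\subset\cI,\,|\cK|=j}\ \sum_{\cJ\supset\cK}b_{\cJ}.
\]
This vanishes for $j<k'$ and equals $b_{\cI}$ for $j=k=k'$. So the expectation in the lemma is zero if $k<k'$, and is $\beta_k\langle a,b\rangle$ if $k=k'$. In the latter case, since $Z_i^{(\ell)}\le Z_i^{(\ell')}$,
\[
\beta_k=\sum_{j=0}^k(-1)^{k-j}\binom kj\varphi(j)=E\prod_{i=1}^kZ_i^{(\ell)}(1-Z_{k+i}^{(\ell')})=\frac{(\ell)_k(N-\ell')_k}{(N)_{2k}}.\qedhere
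\]
\end{proof}

Fix $A\in\mathcal A$. For $y\perp1_N$, put $b=Ay$ and define arrays on pairs and triples by
\begin{align*}
Q_{ij}(y)&=A_{ij}(y_i+y_j),& Q^0_{ij}(y)&=Q_{ij}-\frac{b_i+b_j}{N-2},\\
T_{ijk}(y)&=A_{ij}y_k+A_{ik}y_j+A_{jk}y_i,& T^0_{ijk}(y)&=T_{ijk}+\frac{2(Q^0_{ij}+Q^0_{ik}+Q^0_{jk})}{N-4}+\frac{2(b_i+b_j+b_k)}{(N-2)(N-3)}.
\end{align*}
Direct summation gives $\sum_ib_i=0$, $\sum_{j\ne i}Q_{ij}=b_i$, and $\sum_{k\ne i,j}T_{ijk}=-2Q_{ij}$. These identities imply that $Q^0$ and $T^0$ are harmonic. The entries of $Q-Q^0$ and $T-T^0$ are sums of terms indexed by proper subsets, so these arrays are orthogonal to all harmonic arrays of the same degree. Consequently,
\begin{equation}\label{eq:QT}
\|Q^0(y)\|^2\le\|Q(y)\|^2\le2\sum_i\|A\iota_i\|^2y_i^2,\qquad
\|T^0(y)\|^2\le\|T(y)\|^2\le\tfrac32\|A\|_F^2\|y\|^2 .
\end{equation}

\begin{lemma}\label{lem:decomp}
For every $A\in\mathcal A$,
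\begin{equation}\label{eq:decomp}
\hat\tau(A)-\tau=\frac{Z^\T(I-A)\mu}{Ne_0e_1}-\lambda_2F_{Q^0(p)}(Z)+\lambda_3F_{T^0(q)}(Z),
\end{equation}
where $p=y_1/(N_1)_2-y_0/(N_0)_2$, $q=y_1/(N_1)_3+y_0/(N_0)_3$, and
\[
\lambda_2=\frac{N(N-2)(N-3)}{(N-1)(N-4)},\qquad\lambda_3=\frac{2(N-2)(N-3)}{N-1}.
\]
The three terms in \eqref{eq:decomp} have mean zero and are uncorrelated.
\end{lemma}

\begin{proof}
Since $A1_N=0$, definition \eqref{eq:est} reads $\hat\tau(A)=\htn-\kappa_1U_1-\kappa_0U_0$, where
\[
U_z=\sum_{j:Z_j=z}(AZ)_j\{Y_j-\hat Y(z)\}.
\]
Take $y=y_1$, and evaluate all polynomials at $Z$. Using $Z_i^2=Z_i$, we have $(Z^\T AZ)(Z^\T y)=2F_Q+2F_T$. Therefore
\[
U_1=F_Q-\frac{(Z^\T AZ)(Z^\T y)}{N_1}=\frac{N_1-2}{N_1}F_Q-\frac2{N_1}F_T .
\]
Counting the treated pairs and triples that contain a given unit or pair gives
\[
F_Q=F_{Q^0}+\frac{N_1-1}{N-2}F_b,\qquad
F_T=F_{T^0}-\frac{2(N_1-2)}{N-4}F_{Q^0}-\frac{(N_1-1)(N_1-2)}{(N-2)(N-3)}F_b .
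\]
Substituting,
\[
\kappa_1U_1=\frac{Z^\T Ay_1}{N_1}+\frac{\lambda_2}{(N_1)_2}F_{Q^0(y_1)}-\frac{\lambda_3}{(N_1)_3}F_{T^0(y_1)}.
\]
Because $AZ=-A(1_N-Z)$, the term $-\kappa_0U_0$ is given by the same expression with $(1_N-Z,y_0,N_0)$ in place of $(Z,y_1,N_1)$. The parity statement in Lemma \ref{lem:harm} then gives
\[
\kappa_0U_0=\frac{Z^\T Ay_0}{N_0}-\frac{\lambda_2}{(N_0)_2}F_{Q^0(y_0)}-\frac{\lambda_3}{(N_0)_3}F_{T^0(y_0)}.
\]
Finally, $\htn-\tau=Z^\T(y_1/N_1+y_0/N_0)$ and $y_1/N_1+y_0/N_0=\mu/(Ne_0e_1)$. This proves \eqref{eq:decomp}. Its three terms are harmonic of degrees one, two, and three, so Lemma \ref{lem:harm} gives the last claim.
\end{proof}

\section{Finite-sample variance}\label{s:upper}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $A=A_H$. Lemmas \ref{lem:harm} and \ref{lem:decomp} give unbiasedness and $N\var(\hat\tau_H)=V_1+V_2+V_3$, where
\[
V_1=\frac{\|(I-A)\mu\|^2}{(N-1)e_0e_1},\quad
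V_2=\frac{N\lambda_2^2(N_1)_2(N_0)_2}{(N)_4}\|Q^0(p)\|^2,\quad
V_3=\frac{N\lambda_3^2(N_1)_3(N_0)_3}{(N)_6}\|T^0(q)\|^2 .
\]
By \eqref{eq:lin},
\[
V_1\le v(H)+\frac1{N-1}\sum_i(D_i+CN^{-1/2}g_i)\frac{\mu_i^2}{e_0e_1}.
\]

For $V_2$, note that $N\lambda_2^2/(N)_4\le(1+C/N)/(N-1)$. Put
\[
\tilde t=\{(N_1)_2(N_0)_2\}^{1/2}p=\rho y_1-\rho^{-1}y_0,\qquad
\rho=\frac{e_0}{e_1}\left(\frac{1-1/N_0}{1-1/N_1}\right)^{1/2}.
\]
Then $|\tilde t_i-t_i|\le C\sqrt{W_i}/n$. As $t_i^2\le W_i$, this gives $\tilde t_i^2\le t_i^2+CW_i/n$. By \eqref{eq:QT}, \eqref{eq:row}, and $D_i\le2g_i$,
\[
V_2\le\frac1{N-1}\sum_i(D_it_i^2+Cn^{-1/2}g_iW_i).
\]

For $V_3$, we have $N\lambda_3^2/(N)_6\le CN^{-3}$ and
\[
(N_1)_3(N_0)_3\,q_i^2\le C\{(e_0/e_1)^3y_{1i}^2+(e_1/e_0)^3y_{0i}^2\}\le C(N/n)W_i .
\]
Hence, by \eqref{eq:QT} and Lemma \ref{lem:center},
\begin{equation}\label{eq:V3}
V_3\le\frac{C\|A\|_F^2}{nN^2}\sum_iW_i\le\frac C{nN}\sum_ig_iW_i .
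\end{equation}
Add the three bounds and use \eqref{eq:W}.
\end{proof}

\section{Lower bounds}\label{s:lower}

Let $\Omega\succeq0$ have null space spanned by $1_N$. Draw $\mu\sim\mathcal N(0,\Omega)$ and $\tau\sim\mathcal N(0,\gamma)$, independently of each other and of $Z$, and set
\begin{equation}\label{eq:prior}
Y_i(1)=\frac{e_1}{e_0}\mu_i+e_1\tau,\qquad Y_i(0)=\frac{e_0}{e_1}\mu_i-e_0\tau .
\end{equation}
This agrees with our notation: the average effect is $\tau$, and $e_0y_1+e_1y_0=\mu$. Moreover $t=0$, so $W_i=\mu_i^2/(e_0e_1)$.

Multiplying the treated outcomes by $e_0/e_1$ and the control outcomes by $e_1/e_0$ shows that the data are equivalent to $(Z,\mu+\tau\zeta)$, where $\zeta=Z-e_11_N$ is orthogonal to $1_N$. Given the data, $\tau$ is therefore normal with variance
\begin{equation}\label{eq:post}
(\gamma^{-1}+\zeta^\T\Omega^+\zeta)^{-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
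Let $c$ be attainable, and average \eqref{eq:price} over the prior \eqref{eq:prior}. The left side is at least $N$ times the expectation of \eqref{eq:post}. The right side equals $\tr[\{I-H+\diag(c)\}\Omega]/\{(N-1)e_0e_1\}$. Apply Jensen's inequality with $E\zeta\zeta^\T=Ne_0e_1P/(N-1)$, and let $\gamma\to\infty$. We obtain
\begin{equation}\label{eq:dual}
\tr[\{I-H+\diag(c)\}\Omega]\,\tr(\Omega^+)\ge(N-1)^2 .
\end{equation}
The choice $\Omega=P$ gives $\bar c\ge d/(N-1)$.

For the weighted bound, first note that $B$ is invertible. Indeed, $Bx=0$ implies $Hx=x$ and $D_ix_i=0$ for all $i$. The second equation forces $x_i=0$ when $h_i>0$, and the first forces $x_i=0$ when $h_i=0$. Take
\[
\Omega=B^{-1}-\frac{B^{-1}1_N1_N^\T B^{-1}}{1_N^\T B^{-1}1_N}.
\]
We have $\Omega1_N=0$ and $\Omega Bx=x$ for $x\perp1_N$, so $\Omega=(PBP)^+$. In particular, $\Omega$ is positive definite on $1_N^\perp$, and $\omega_i=\Omega_{ii}>0$.

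Since $B^2\succeq I-H\succeq N^{-1}1_N1_N^\T$, operator monotonicity gives $B\succeq N^{-1}1_N1_N^\T$. Evaluating this at the vectors $1_N$ and $B^{-1}1_N$ yields $1_N^\T B1_N\ge N$ and $1_N^\T B^{-1}1_N\le N$. As $\tr B=N$,
\[
\tr(\Omega^+)=N-\frac{1_N^\T B1_N}N\le N-1,\qquad
\tr(B^2\Omega)=N-\frac N{1_N^\T B^{-1}1_N}\le N-1 .
\]
By \eqref{eq:dual},
\[
\tr[\{I-H+\diag(c)\}\Omega]\ge N-1\ge\tr\{(I-H+D)\Omega\},
\]
which is the claim. With equal leverages, $\Omega$ is a linear combination of $P$ and $H$, so its diagonal is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:price}]
The price in Proposition \ref{prop:upper} has average $\bar D+2Cn^{-1/2}d/N$. Both $\bar D$ and $d/N$ are at most $\cs(d/N)$, which gives the upper bound. The lower bounds follow from Proposition \ref{prop:lower} and the last statement of Lemma \ref{lem:root}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
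The supremum is nonnegative for every estimator, as the zero outcomes show. Uniformly on $\mathcal Y_N$, we have $\sum_iW_i^2=O(N)$, and always $\sum_ig_i^2\le4d$. Proposition \ref{prop:upper} and the Cauchy--Schwarz inequality thus bound the supremum for $\hat\tau_H$ by $O(\sqrt{d/N})$. This proves sufficiency.

For necessity, pass to a subsequence with $d/N\to\alpha>0$. Use \eqref{eq:prior} with $\Omega=\sigma^2P$ and $\gamma=b/N$, where $b>0$ is fixed. By the law of large numbers, there is a $\sigma>0$, not depending on $b$, for which the event $\mathcal E$ that the outcomes lie in $\mathcal Y_N$ has probability tending to one. By \eqref{eq:post}, the posterior variance of $\sqrt N\tau$ is $\sigma_b^2=(b^{-1}+e_0e_1/\sigma^2)^{-1}$.

For a normal variable $X$, the function $x\mapsto E\min\{(X-x)^2,b\}$ is smallest at the mean. So, with $\varepsilon$ standard normal, the supremum for any $\tilde\tau$ is at least
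\[
E[\{N(\tilde\tau-\tau)^2-v(H)\}1(\mathcal E)]
\ge E\min(\sigma_b^2\varepsilon^2,b)-b\pr(\mathcal E^c)-\frac{\sigma^2}{e_0e_1}\Big(1-\frac d{N-1}\Big).
\]
Letting $N\to\infty$ and then $b\to\infty$, the right side tends to $\alpha\sigma^2/\lim(e_0e_1)>0$.
\end{proof}

\section{Large-sample inference}\label{s:clt}

Assume Condition \ref{cond:asym} throughout this section. Then $\|y_z\|^2=O(N)$, $\sum_iy_{zi}^4=O(N)$, and $\max_i|y_{zi}|=O(N^{1/4})$. The same bounds hold for $\mu$, $t$, and $\delta$.

Let $N_1'\sim\text{Binomial}(N,e_1)$ be independent of the random ordering, and put $Z'=Z^{(N_1')}$. The $Z_i'$ are independent $\text{Bernoulli}(e_1)$ variables, and
\begin{equation}\label{eq:couple}
\pr(Z_i\ne Z_i')=E|N_1'-N_1|/N\le N^{-1/2}.
\end{equation}
Let $\xi_i=(Z_i'-e_1)/\sqrt{e_0e_1}$. For $A\in\mathcal A$, define
\begin{align*}
X(A)&=N^{-1/2}\Big\{\frac{\xi^\T(I-A)\mu}{\sqrt{e_0e_1}}-\sum_{i<j}A_{ij}(t_i+t_j)\xi_i\xi_j\Big\},\\
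V(A)&=\var X(A)=N^{-1}\Big\{\frac{\|(I-A)\mu\|^2}{e_0e_1}+\sum_{i<j}A_{ij}^2(t_i+t_j)^2\Big\}.
\end{align*}

\begin{lemma}\label{lem:approx}
Let $A\in\mathcal A$ be deterministic with $\|A\|=O(1)$. Then
\begin{enumerate}
\item[(a)] $E[\sqrt N\{\hat\tau(A)-\tau\}-X(A)]^2\to0$;
\item[(b)] $\hat V(A)=V(A)+\Gamma+O_P(N^{-1/4})$;
\item[(c)] $\max_i|\{A(\hat\mu-\mu)\}_i|=O_P(N^{1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\|A\|_F^2=O(N)$, the first inequality in \eqref{eq:V3} shows that the cubic term of \eqref{eq:decomp} contributes $O(1/N)$.

The coefficient $(\ell)_k(N-\ell')_k/(N)_{2k}$ in Lemma \ref{lem:harm} changes by $O(1/N)$ when $\ell$ or $\ell'$ changes by one. Conditioning on $N_1'$ therefore gives
\[
E\{F_a(Z)-F_a(Z')\}^2=O(N^{-1/2})\|a\|^2
\]
for harmonic $a$ of degree $k\le2$. Also, $F_a(Z')=(e_0e_1)^{k/2}F_a(\xi)$ by shift invariance. After multiplication by $\sqrt N$, the first two terms of \eqref{eq:decomp} have arrays of bounded norm, by \eqref{eq:QT}. So we may replace $Z$ by $Z'$ in both.

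The linear term is now that of $X(A)$. The quadratic term is $-N^{-1/2}F_{Q^0(t^*)}(\xi)$, where $t^*=N\lambda_2e_0e_1p$ satisfies $\|t^*-t\|=O(N^{-1/2})$. By \eqref{eq:QT} we may replace $t^*$ by $t$. Finally, $\|Q(t)-Q^0(t)\|^2=\|At\|^2/(N-2)=O(1)$, so we may replace $Q^0(t)$ by $Q(t)$.

(b) Let $y'_{zi}=e_z^{-1}1(Z_i'=z)y_{zi}$. We have $N_z\kappa_z=e_z^{-1}+O(1/N)$ and $\hat Y(z)-\bar Y(z)=O_P(N^{-1/2})$. Together with \eqref{eq:couple}, these give
\begin{equation}\label{eq:yprime}
\|\hat y_z-y_z'\|=O_P(N^{1/4}).
\end{equation}
We claim that, for $z,w\in\{0,1\}$ and any deterministic symmetric $S$ with $\|S\|=O(1)$,
\begin{equation}\label{eq:quad}
\hat y_z^\T S\hat y_w=y_z^\T\off(S)y_w+1(z=w)\,e_z^{-1}\sum_iS_{ii}y_{zi}^2+O_P(N^{3/4}).
\end{equation}
By \eqref{eq:yprime}, it suffices to prove this for $(y_z')^\T Sy_w'$, whose mean is the deterministic part of \eqref{eq:quad}. The diagonal terms have total variance $O(N)$. For the rest, write $y'_{zi}=y_{zi}(1+\beta_z\xi_i)$ with bounded constants $\beta_z$ and expand in $\xi$. The linear and quadratic parts both have variance at most a bounded multiple of
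\[
\|\off(S)\|^2\Big(\max_{z,i}y_{zi}^2\Big)(\|y_0\|^2+\|y_1\|^2)=O(N^{3/2}).
\]
This proves \eqref{eq:quad}.

Apply \eqref{eq:quad} to $I$, $\off(H^{(k)})$, $A$, $A^2$, and $A\circ A$. The last matrix has bounded norm because its entries are nonnegative and its row sums are at most $\|A\|^2$. Up to errors of order $O_P(N^{3/4})$, we obtain
\[
\|\hat\delta\|^2\approx\frac{\|y_1\|^2}{e_1}+\frac{\|y_0\|^2}{e_0}=\frac{\|\mu\|^2}{e_0e_1}+\|\delta\|^2,\qquad
\frac{\|A\hat\mu\|^2}{e_0e_1}\approx\frac{\|A\mu\|^2}{e_0e_1}+\sum_i(A^2)_{ii}t_i^2 ,
\]
where the second relation uses \eqref{eq:W}. The other forms in \eqref{eq:Vhat} have zero diagonal, so their hats may be dropped. Part (b) now follows from the identities
\[
\sum_i(A^2)_{ii}t_i^2+t^\T(A\circ A)t=\sum_{i<j}A_{ij}^2(t_i+t_j)^2,\qquad
\|\delta\|^2-\max_k\delta^\T\off(H^{(k)})\delta=N\Gamma .
\]

(c) We have $e_0y_1'+e_1y_0'=\mu+\sqrt{e_0e_1}\,\xi\circ t$. By \eqref{eq:yprime}, it suffices to bound the entries of $A(\xi\circ t)$. The $\xi_i$ are independent, centered, and bounded, so
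\[
\sum_iE\{A(\xi\circ t)\}_i^4=O(1)\sum_i\Big(\sum_jA_{ij}^2t_j^2\Big)^2\le O(1)\|A\circ A\|^2\sum_jt_j^4=O(N).
\]
Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $U=\sum_ia_i\xi_i+\sum_{i<j}S_{ij}\xi_i\xi_j$, where $S$ is symmetric with zero diagonal. If $\max_i|a_i|\to0$, $\|S\|\to0$, and $\var U\to\sigma^2<\infty$, then $U\rightsquigarrow\mathcal N(0,\sigma^2)$.
\end{lemma}

\begin{proof}
The case $\sigma=0$ is trivial. Otherwise we use Theorem 2.1 of Mossel et al.\ (2010). It concerns a multilinear polynomial of degree at most $k$ and variance one in independent variables with mean zero, variance one, and third absolute moments at most $\beta$. If the squared coefficients of the monomials containing any given variable sum to at most $\epsilon$, then replacing the variables by standard normals changes the distribution function by $O(k\beta^{1/3}\epsilon^{1/(8k)})$, uniformly.

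Here $a_i^2+\sum_jS_{ij}^2\le a_i^2+\|S\|^2\to0$ uniformly in $i$, so we may take the $\xi_i$ to be standard normal. Diagonalizing $S$ then writes $U$ as $\sum_l\{b_l\varepsilon_l+\nu_l(\varepsilon_l^2-1)/2\}$, with independent standard normal $\varepsilon_l$ and $\max_l|\nu_l|\to0$. Its log characteristic function at $s$ is
\[
-\frac12\sum_l\Big\{\log(1-\mathrm is\nu_l)+\mathrm is\nu_l+\frac{s^2b_l^2}{1-\mathrm is\nu_l}\Big\}
=-\frac{s^2}2\sum_l\Big(b_l^2+\frac{\nu_l^2}2\Big)+o(1).
\]
The last sum is $\var U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
For $\theta$ in the probability simplex, put $A_\theta=\sum_k\theta_kA^{(k)}$. These matrices have uniformly bounded norm by Lemma \ref{lem:center}. Let $\theta^*$ minimize $V(A_\theta)$, and write $A^*=A_{\theta^*}$, $V_*=V(A^*)$, and $\hat A=A_{\hat\theta}$. We proceed in four steps.

\emph{Step 1: parts (i) and (iii).} Lemma \ref{lem:approx}(a) gives $V_*\le V(A^{(k)})=N\var\{\hat\tau(A^{(k)})\}+o(1)$ for each $k$. Proposition \ref{prop:upper} then gives (i).

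The difference $\hat V(A_\theta)-V(A_\theta)-\Gamma$ is a polynomial of degree at most two in $\theta$. It is determined by its values at the vertices and edge midpoints of the simplex. By Lemma \ref{lem:approx}(b), it is $O_P(N^{-1/4})$ uniformly in $\theta$. This proves (iii), and also shows that $V(\hat A)-V_*=O_P(N^{-1/4})$.

\emph{Step 2: the estimated weights.} Let $X=(X(A^{(0)}),\ldots,X(A^{(K)}))^\T$ have covariance matrix $\Sigma$. Since $X(A)$ is affine in $A$, we have $V(A_\theta)=\theta^\T\Sigma\theta$. Put $\eta=\hat\theta-\theta^*$. Optimality of $\theta^*$ on the simplex gives $\eta^\T\Sigma\theta^*\ge0$, and so
\begin{equation}\label{eq:eta}
\frac{\|(\hat A-A^*)\mu\|^2}{Ne_0e_1}\le\eta^\T\Sigma\eta\le V(\hat A)-V_*=O_P(N^{-1/4}).
\end{equation}
The vector $X$ lies in the range of $\Sigma$ almost surely, and $E(X^\T\Sigma^+X)\le K+1$. Hence $(\eta^\T X)^2\le(\eta^\T\Sigma\eta)(X^\T\Sigma^+X)=o_P(1)$. As $\hat\tau(A)$ is also affine in $A$, Lemma \ref{lem:approx}(a) gives
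\begin{equation}\label{eq:plug}
\sqrt N\{\hat\tau(\hat A)-\tau\}=X(A^*)+o_P(1).
\end{equation}

\emph{Step 3: the clipping.} Put $f=A^*\mu$ and $\hat f=\hat A\hat\mu$. Lemma \ref{lem:approx}(c), applied to each $A^{(k)}$, and \eqref{eq:eta} give
\[
\max_i|\hat f_i-f_i|=O_P(N^{3/8}).
\]
The function $\chi(x)=x-\psi(x)$ is $1$-Lipschitz and vanishes on $[-L,L]$. The deterministic set $\mathcal B=\{i:|f_i|>L/2\}$ has at most $4\|f\|^2/L^2=O(\log^2N)$ elements. With probability tending to one, $\chi(\hat f_i)=\chi(f_i)=0$ for all $i\notin\mathcal B$. Therefore
\[
\sum_i|\chi(\hat f_i)-\chi(f_i)|=O_P(N^{3/8}\log^2N)=o_P(\sqrt N).
\]
By \eqref{eq:couple}, $Z_i=Z_i'$ for all $i\in\mathcal B$ with probability tending to one. It follows that
\[
\sqrt N\{\htc-\hat\tau(\hat A)\}=\frac1{\sqrt N e_0e_1}\sum_i(Z_i-e_1)\chi(\hat f_i)=\frac1{\sqrt{Ne_0e_1}}\sum_i\xi_i\chi(f_i)+o_P(1).
\]

\emph{Step 4: part (ii).} Adding the last display to \eqref{eq:plug} gives $\sqrt N(\htc-\tau)=U+o_P(1)$, where $U$ has the form in Lemma \ref{lem:clt} with
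\[
a_i=\frac{\mu_i-\psi(f_i)}{\sqrt{Ne_0e_1}},\qquad S=-\frac{\diag(t)A^*+A^*\diag(t)}{\sqrt N}.
\]
Here $\max_i|a_i|=O(1/\log N)$ and $\|S\|=O(N^{-1/4})$. Set $\tilde V=\var U$. Lemma \ref{lem:clt} proves (ii). For large $N$ we have $\max_i|\mu_i|\le L$, so $|\mu_i-\psi(f_i)|\le|\mu_i-f_i|$ for all $i$. Hence $\tilde V\le V_*\le V(0)=O(1)$.

Finally, every subsequence has a further subsequence on which $\tilde V\to\sigma^2$ and $V_*+\Gamma\to\bar\sigma^2\ge\sigma^2$. If $\liminf V_*>0$, then $\bar\sigma>0$. Parts (ii) and (iii) give $(\htc-\tau)/\widehat{\mathrm{se}}\rightsquigarrow\mathcal N(0,\sigma^2/\bar\sigma^2)$ along this subsequence, which proves the coverage statement.
\end{proof}

\end{document}
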